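# A short proof of the convergence rate for free transport with diffuse boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lods and Mokhtar-Kharroubi obtained an algebraic rate of convergence to equilibrium for free transport with a general diffuse boundary operator, by a long analysis of the resolvent on the imaginary axis. We give a short proof in the time variable, based on cancellation between the positive and negative parts of a solution. It does not need their high-frequency hypotheses, and it gains a full power of $t$ for data of zero mass.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded open set with $C^1$ boundary, diameter $D$, outer normal $\nu$ and surface measure $dS$. Let $m$ be a $\sigma$-finite, orthogonally invariant Borel measure on $\mathbb R^d$ with support $V$ and $m(\{0\})=0$. Put
$$X_k=L^1\big(\Omega\times V,\ \max(1,|v|^{-k})\,dx\,dm\big),\qquad \Gamma_\pm=\{(x,v)\in\partial\Omega\times V:\ \pm v\cdot\nu(x)>0\}.$$
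The sets $\Gamma_\pm$ carry the measure $d\mu=|v\cdot\nu|\,dS\,dm$. We write $\|\cdot\|$ for unweighted $L^1$ norms and the corresponding operator norms.

The boundary operator $H:L^1(\Gamma_+)\to L^1(\Gamma_-)$ has a kernel $\kappa\ge0$:
$$H\psi(x,v)=\int_{v'\cdot\nu>0}\kappa(x,v,v')\psi(x,v')\,|v'\cdot\nu|\,m(dv'),\qquad \int_{v\cdot\nu<0}\kappa(x,v,v')\,|v\cdot\nu|\,m(dv)=1 .$$
On $\Gamma_+$ let $\tau(x,v)=\inf\{s>0:x-sv\notin\Omega\}\in(0,D/|v|]$, and set
$$M_0\psi(x,v)=\psi(x-\tau v,v),\qquad K=M_0H,\qquad K_\lambda=e^{-\lambda\tau}K .$$
The hypotheses of [LM] are as follows, where $k\ge1$.

* **(H1)** $\max(1,|v|^{-k})\,H$ is bounded from $L^1(\Gamma_+)$ to $L^1(\Gamma_-)$.
* **(H2)** $HM_0H$ is weakly compact.
* **(H3)** $K$ is irreducible.
* **(H4)** For some integer $p$, $\ \sup_{\varepsilon\ge0}\int_{\mathbb R}\|K_{\varepsilon+i\eta}^p\|\,d\eta<\infty$.
* **(H5)** For some $\beta>0$ and all $R>0$, $\ \int_{|\eta|>R}\|K_{i\eta}^p\|\,d\eta\le C(p)R^{-\beta}$.

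Let $U(t)$ be the semigroup on $X_0$ generated by $\mathcal T=-v\cdot\nabla_x$, with integrable traces satisfying $f|_{\Gamma_-}=H(f|_{\Gamma_+})$. It is strongly continuous, positive and mass preserving [LMR, §2]. Let $\Psi$ be its invariant probability density, which is recovered in §5. Write $\varrho_f=\int f\,dx\,dm$ and $\widehat\Theta(t)=\int_{\mathbb R}e^{i\eta t}\Theta(\eta)\,d\eta$.

**Theorem A** ([LM, Theorem 1.3]). *Assume (H1)–(H4) with $k=N+1$, where $N\ge0$ is an integer. For each $f\in X_{N+1}$ there are $C_f>0$ and $\Theta_f\in C_0(\mathbb R,X_0)\cap L^1(\mathbb R,X_0)$ such that*
$$\|U(t)f-\varrho_f\Psi\|\le\frac{C_f}{(1+t)^N}\Big(\frac1{1+t}+\|\widehat\Theta_f(t)\|\Big)\qquad(t\ge0),\tag{1}$$
*and the bracket tends to $0$. If (H5) also holds and $\omega_f$ is the minimal modulus of continuity of $\Theta_f$, then*
$$\|\widehat\Theta_f(t)\|\le C_*\,\omega_f(\pi/t)^{\beta/(\beta+1)}\qquad(t\ge1),\tag{2}$$
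*where $C_*$ depends only on $\beta$ and $C(p)$.*

### Earlier work

The only proof of Theorem A that I know is the one in [LM, §§3–5 and Appendix]. It estimates each term of a Dyson–Phillips series, perturbs the leading eigenvalue of $K_\lambda$, extends the resolvent and its powers to the imaginary axis, and inverts a Laplace transform. Convergence without a rate was studied earlier in [LMR].

Better rates are known for particular walls. For Maxwellian walls, Theorem A gives $o(t^{-(d-1)})$. After the work of Aoki and Golse [AG], Kuo, Liu and Tsai [KLT] obtained $t^{-d}$ in balls. Bernou and Fournier [BF] and Bernou [B] obtained $t^{-d}$ up to logarithms in $C^2$ domains, by coupling and by Harris's theorem respectively. Their arguments use lower bounds specific to the kernel, which Theorem A does not assume.

### What is new

We prove the following estimate directly. Here $t_+(x,v)=\inf\{s>0:x+sv\notin\Omega\}$.

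**Theorem B.** *Assume (H1)–(H3) for a real $k\ge1$. There is $C$ such that, for all $t\ge0$ and all $h\in X_0$ with $\varrho_h=0$,*
$$\|U(t)h\|\le C\int\min\Big(1,\frac{1+t_+}{1+t}\Big)^{k}|h|\,dx\,dm.\tag{3}$$

Theorem A follows, without (H4) or (H5) and with $C_*=2$. If $\varrho_f=0$, then (1) holds with the Fourier term deleted.

The proof occupies §§2–5. Three reflections produce a density, and irreducibility turns this into a Doeblin lower bound on sets exhausting the phase space. On these sets, positive and negative mass cancel. Weak compactness makes the rest negligible after integration in time.

We use no result of [LM] and no ergodic, renewal or Tauberian theorem. Beyond the standard setting, we need only basic measure theory and textbook facts on weak compactness in $L^1$. As in [LM], the constants in (1) and (3) are not explicit.

Several ideas are borrowed. The renewal equation for the flux appears in [AG], and the expansion by number of reflections in [A]. Domination of an integral operator is used in [LMR], and exit-time weights in [B]. Lemma 2 is a version of the classical construction of small sets [MT, Ch. 5]. The cancellation step is that of Doeblin and Harris (see [CM]), and the descent through polynomial weights is familiar from [JR].

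## 2. The boundary flux

From now on we assume (H1)–(H3). We may take all data real.

Write $\Gamma=\Gamma_+$. We use two standard changes of variables [ABL]. First, $(x,v)\mapsto(x-\tau v,v)$ is a measure-preserving bijection $\Gamma_+\to\Gamma_-$ modulo null sets. Hence $K$ is positive and mass preserving. Second, $((x,v),s)\mapsto(x-sv,v)$ identifies $X_0$ with $L^1(Y,d\mu\,ds)$, where
$$Y=\{(z,s):z\in\Gamma,\ 0<s<\tau(z)\}.$$
In these coordinates $t_+=s$ and $\mathcal T=\partial_s$. The boundary condition reads $g(z,\tau(z))=K[g(\cdot,0)](z)$.

Put $[f]_j=\|(1+s)^jf\|$ and $\bar f(z)=\int_0^{\tau(z)}|f(z,s)|\,ds$. Since $\tau\le D/|v|$, we have $[f]_j\le C\|f\|_{X_j}$, and (H1) gives
$$(1+\tau)^kK\ \text{ is bounded on }L^1(\Gamma).\tag{4}$$
By (H2), $K^2$ is weakly compact. Weakly compact subsets of $L^1$ are uniformly integrable and tight [DS, IV.8]. So for a weakly compact operator $W$ with values in an $L^1$ space,
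$$0\le\chi_n\le1,\quad\chi_n\to0\ \text{a.e.}\quad\Longrightarrow\quad\|\chi_nW\|\to0.\tag{5}$$
In particular, we can fix $\lambda_0>0$ with $\|K_{\lambda_0}^2\|\le\|e^{-\lambda_0\tau}K^2\|\le\frac12$.

For functions on $\Gamma\times\mathbb R$, one reflection followed by one flight is described by
$$Pg(z,t)=(Kg)(z,t-\tau(z)),$$
where $K$ acts on the first variable. Extend $f\in L^1(Y)$ by zero to $\Gamma\times\mathbb R$, and define its *flux* $u=\sum_{j\ge0}P^jf$. The series converges because
$$\sum_{j\ge0}\int_0^\infty e^{-\lambda_0t}\|P^jf(\cdot,t)\|\,dt\le\sum_{j\ge0}\|K_{\lambda_0}^j\bar f\|\le4\|f\|.\tag{6}$$
The flux vanishes for $t<0$ and satisfies $u=f+Pu$. The method of characteristics gives
$$U(t)f(z,s)=u(z,t+s).\tag{7}$$

To verify (7), note that on $\{(z,r):r<L+\tau(z)\}$ the flux equals the integrable function $f+P(1_{\{t<L\}}u)$. So the right side of (7) is continuous in $t$ with values in $L^1(Y)$, and it is exponentially bounded by (6). For large $\lambda$, its Laplace transform $g(z,s)=\int_s^\infty e^{-\lambda(r-s)}u(z,r)\,dr$ satisfies $\lambda g-\partial_sg=f$ on $Y$, with $g(\cdot,0)\in L^1(\Gamma)$ and $g(\cdot,\tau)=Kg(\cdot,0)$. Thus $g=(\lambda-\mathcal T)^{-1}f$, and (7) follows by uniqueness of Laplace transforms.

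We record two consequences. By (7), the flux of $U(t)f$ at time $r>0$ is $u(\cdot,t+r)$. So (6) gives, with $C_1=4e^{\lambda_0}$,
$$\int_t^{t+1}\|u(\cdot,r)\|\,dr\le C_1\|U(t)f\|.\tag{8}$$
Next, let $f\ge0$ be nonzero. For $j\ge1$, the function $P^jf(z,\cdot)$ vanishes before time $\tau(z)$. Hence, a.e. on $Y$,
$$\int_0^\infty P^jf(z,t+s)\,dt=K^j\bar f(z),\qquad\int_0^\infty U(t)f\,dt\ge\sum_{j\ge1}K^j\bar f>0,\tag{9}$$
where the strict inequality is (H3).

## 3. A Doeblin lower bound

**Lemma 1.** *There are $t_0\ge0$ and a nonzero integral operator $Qf=\int_Yc(y,\cdot)f(y)\,dy$, with $c\ge0$ measurable, such that $Q\le U(t_0)$.*

*Proof.* The operator $P$ evolves densities under the following Markov chain on $\Gamma\times\mathbb R$. From $(x_0,v_0,r_0)$, draw an inward velocity $v_1$ with law $\kappa(x_0,v_1,v_0)|v_1\cdot\nu|\,m(dv_1)$. Fly to the next boundary point $x_1$, arriving at time $r_1=r_0+|x_1-x_0|/|v_1|$. Grazing arrivals, which carry no mass, are discarded.

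We claim that, from any starting point, the law of $(x_2,r_2)$ is absolutely continuous with respect to $dS\,dr$. Let $Z\subset\partial\Omega\times\mathbb R$ be a Borel null set. The pair $(v_1,v_2)$ has a density with respect to $m\otimes m$, and $m$ is orthogonally invariant. It therefore suffices to fix the speeds $a_j=|v_j|>0$ and show that the directions $(e_1,e_2)\in(\mathbb S^{d-1})^2$ leading to $Z$ form a null set.

On the manifold $\{(x_1,x_2)\in(\partial\Omega)^2:x_1\ne x_0,\ x_2\ne x_1\}$, the functions
$$e_j=\frac{x_j-x_{j-1}}{|x_j-x_{j-1}|},\qquad r_2=r_0+\frac{|x_1-x_0|}{a_1}+\frac{|x_2-x_1|}{a_2}$$
are $C^1$. The map $(x_1,x_2)\mapsto(x_2,r_2)$ is a submersion except where $e_1/a_1-e_2/a_2$ is parallel to $\nu(x_1)$.

* Off this critical set, the preimage of $Z$ is null. So is its image under $(x_1,x_2)\mapsto(e_1,e_2)$, which is a $C^1$ map between manifolds of equal dimension.
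* The critical trajectories also form a null set of directions. Indeed, $e_1$ determines $x_1$, and then $e_2$ must lie on a given line, which meets the sphere at most twice.

This proves the claim.

It follows that $(x_2,v_3,r_2)$ has a density on $\Gamma_-\times\mathbb R$. The next flight preserves $d\mu\,dr$, so $(x_3,v_3,r_3)$ has a density on $\Gamma\times\mathbb R$. Choosing these densities measurably in the starting point, we see that $P^3$ is an integral operator. Hence so is $f\mapsto P^3f(z,t+s)$ on $L^1(Y)$. This operator is dominated by $U(t)$ by (7), and it is nonzero for some $t$ by (9). ∎

**Lemma 2.** *There are sets $Y_n$ increasing to $Y$ up to a null set, times $T_n$, and nonzero $w_n\ge0$ in $L^1(Y)$ such that*
$$U(T_n)f\ge w_n\int_{Y_n}f\qquad\text{for all }f\ge0.$$

*Proof.* **One set.** Since $L^1(Y)$ is separable, the map $y\mapsto c(y,\cdot)\in L^1(Y)$ has a nonzero point $g\ge0$ in its essential range. Let $Q'\le Q$ be the operator with kernel $\min(c,1)$. It is nonzero, and $|Q'f|\le\|f\|$ a.e.

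By (9), $Q'U(r)g\ne0$ for some $r$. Choose $\delta>0$ such that $w=(Q'U(r)g-\delta)^+\ne0$. The set $B=\{y:\|c(y,\cdot)-g\|<\delta\}$ has positive measure. If $f$ is a probability density supported in $B$, then $\|Qf-g\|\le\delta$, so
$$U(2t_0+r)f\ge Q'U(r)Qf\ge Q'U(r)g-\delta .$$
With $t_1=2t_0+r$, positivity now gives
$$U(t_1)f\ge w\int_Bf\qquad\text{for all }f\ge0.\tag{10}$$

**All large times.** For $t\ge t_1$ put $q(t)=\int_BU(t-t_1)w$. By (10),
$$\int_BU(t)f\ge q(t)\int_Bf\qquad\text{for all }f\ge0.\tag{11}$$
Taking $f=U(t'-t_1)w$ gives $q(t+t')\ge q(t)q(t')$. Also $q$ is continuous, and it is not identically zero by (9). So $\{q>0\}$ contains an interval and is closed under addition. It therefore contains a half-line $[t_2,\infty)$.

**Exhaustion.** Define $b_n\in L^\infty(Y)$ by $\int b_nf=\int_0^n\int_BU(r)f\,dr$. By (9), $b_n$ increases to a limit that is positive a.e. Hence the sets $Y_n=\{b_n>1/n\}$ increase to $Y$.

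Let $T_n=t_1+t_2+n$ and $q_n=\min_{[t_2,t_2+n]}q>0$. By (10) and (11),
$$U(T_n)f\ge q_nw\int_BU(r)f\qquad(0\le r\le n).$$
Averaging over $r$ proves the lemma with $w_n=q_nw/n^2$. ∎

## 4. Proof of Theorem B

**Proposition 3.** *If $1\le j\le k$, $\varrho_h=0$ and $[h]_j<\infty$, then*
$$\int_0^\infty[U(t)h]_{j-1}\,dt\le C[h]_j .$$

*Proof.* Let $h_t=U(t)h$ and $a(t)=\|h_t\|$, a nonincreasing function. Let $u$ be the flux of $h$. For an integer $L\ge1$ put
$$F=\int_0^L|h_t|\,dt\in L^1(Y),\qquad J=\int_0^L|u(\cdot,t)|\,dt\in L^1(\Gamma).$$
All constants below are independent of $h$ and $L$. Integrating $|u|\le|h|+P|u|$ in time and using (7), we get
$$F(z,s)\le\int_s^{\tau(z)}|h(z,r)|\,dr+KJ(z),\qquad J\le\bar h+KJ.\tag{12}$$
By (8) and the monotonicity of $a$,
$$\|J\|\le C_1\sum_{i=0}^{L-1}a(i)\le C_1(\|h\|+\|F\|).\tag{13}$$

**Outside $Y_n$.** By (4), the formula $E\psi(z,s)=K\psi(z)$ defines a bounded operator $E:L^1(\Gamma)\to L^1(Y)$. The second inequality of (12) gives $J\le\bar h+K\bar h+K^2J$. Inserting this in the first,
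$$\int_{Y\setminus Y_n}F\le C[h]_1+\|1_{Y\setminus Y_n}EK^2\|\,\|J\|.$$
Since $EK^2$ is weakly compact, (5) lets us fix $n$ with $C_1\|1_{Y\setminus Y_n}EK^2\|\le\frac14$. Then (13) gives
$$\int_{Y\setminus Y_n}F\le C[h]_1+\tfrac14\|F\|.\tag{14}$$

**Cancellation.** Both $h_t^+$ and $h_t^-$ have mass $a(t)/2$. So each has mass at least
$$\alpha=\tfrac12a(t)-\int_{Y\setminus Y_n}|h_t|$$
in $Y_n$. By Lemma 2, both functions $U(T_n)h_t^\pm-\alpha w_n$ are nonnegative. Their difference is $h_{t+T_n}$, so $a(t+T_n)\le a(t)-2\alpha\|w_n\|$. That is,
$$a(t)\le\frac{a(t)-a(t+T_n)}{\|w_n\|}+2\int_{Y\setminus Y_n}|h_t|.$$
Integrate over $[0,L]$. The first term on the right telescopes, and (14) bounds the second:
$$\|F\|\le\frac{T_n\|h\|}{\|w_n\|}+C[h]_1+\tfrac12\|F\|.$$
Hence $\|F\|\le C[h]_1$, and so $\|J\|\le C[h]_1$ by (13).

**Weights.** Multiply the first inequality of (12) by $j(1+s)^{j-1}$ and integrate over $Y$. By (4),
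$$j[F]_{j-1}\le[h]_j+\|(1+\tau)^jKJ\|\le C[h]_j .$$
Now let $L\to\infty$. ∎

*Proof of Theorem B.* Consider the statement
$$(D_j):\qquad\|U(t)h\|\le C(1+t)^{-j}[h]_j\quad\text{for all }t\ge0\text{ and all }h\text{ with }\varrho_h=0 .$$
Since $U(t)$ is a contraction, $(D_0)$ holds. For $1\le j\le k$, the statement $(D_{j-1})$ implies $(D_j)$. Indeed, Proposition 3 gives
$$t\,\|U(2t)h\|\le\int_0^t\|U(t)U(r)h\|\,dr\le C(1+t)^{1-j}[h]_j ,$$
and bounded times are covered by contraction.

Next, $(D_j)$ implies (3) with exponent $j$. Fix a probability density $g_0$ supported in $\{s<1\}$, and put
$$h'=h\,1_{\{s\le t\}}+g_0\int_{\{s>t\}}h .$$
Then $\varrho_{h'}=0$, so
$$\|U(t)h\|\le\|h-h'\|+C(1+t)^{-j}[h']_j\le C\int_{\{s>t\}}|h|+C\int_{\{s\le t\}}\Big(\frac{1+s}{1+t}\Big)^j|h| .$$

This proves the theorem for integer $k$, which is all that Theorem A needs. For real $k$, note that (3) with exponent $1$ implies $(D_\theta)$ for $0\le\theta\le1$, because $\min(1,x)\le x^\theta$. Now start the induction at the fractional part of $k$. ∎

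## 5. Proof of Theorem A

**The equilibrium.** The operator $K^4$ is compact, being the square of a weakly compact operator on $L^1$ [DS, VI.8.13]. Since $K^*1=1$, the Fredholm alternative gives $\psi\ne0$ with $K\psi=\psi$. Then $\varphi=|\psi|$ satisfies $\varphi\le K\varphi$, and equality holds because the masses agree.

Put $\sigma=1+\tau$. By (4), $\int\sigma^{N+1}\varphi\,d\mu<\infty$. Normalise $\varphi$ by $\int\tau\varphi\,d\mu=1$. Then $\Psi(z,s)=\varphi(z)$ is an invariant probability density, and it is unique by Theorem B. Moreover,
$$A:=\int_Y\sigma^N\Psi<\infty .$$

**The rate.** Apply (3) to $h=f-\varrho_f\Psi$, with $k=N+1$:
$$\|U(t)f-\varrho_f\Psi\|\le\frac{C}{(1+t)^N}\Big(\frac{\|f\|_{X_{N+1}}}{1+t}+|\varrho_f|\,\epsilon_0(t)\Big),\qquad\epsilon_0(t)=\int_Y\sigma^N\min\Big(1,\frac\sigma{1+t}\Big)\Psi.\tag{15}$$
By dominated convergence, $\epsilon_0(t)\to0$. It remains only to put this explicit bound in the form (1)–(2).

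**The Fourier form.** Let $\chi(\xi)=e^{-\xi}1_{(0,1)}(\xi)$, and define
$$\Theta(\eta)(z,s)=A^{-1}\sigma^{N+1}\varphi(z)\,\chi\big(\sigma(\eta-s/\tau)\big).$$
This vanishes unless $0<\eta<2$. Substituting $\xi=\sigma(\eta-s/\tau)$ in the $s$-integral gives $\|\Theta(\eta)\|\le1$ and
$$\|\Theta(\eta+\delta)-\Theta(\eta)\|\le A^{-1}\int_\Gamma\sigma^N\tau\varphi\,\|\chi(\cdot+\sigma\delta)-\chi\|_{L^1(\mathbb R)}\,d\mu .$$
The right side tends to $0$ with $\delta$, by dominated convergence. So $\Theta$ is continuous with compact support.

For $r>0$,
$$|\widehat\chi(r)|=\Big|\frac{1-e^{ir-1}}{1-ir}\Big|\ge\tfrac14\min(1,1/r),$$
and $\widehat\chi(0)\ge\frac14$. Therefore
$$\|\widehat\Theta(t)\|=A^{-1}\int_Y\sigma^N|\widehat\chi(t/\sigma)|\,\Psi\ge\frac{\epsilon_0(t)}{4A}.$$
Thus (15) gives (1) with $\Theta_f=\Theta$. The bracket in (1) tends to $0$ by the Riemann–Lebesgue lemma.

For (2) we use the classical half-period shift, as [LM] does. Any $\Theta\in C_0\cap L^1$ satisfies $2\widehat\Theta(t)=\int e^{i\eta t}\big(\Theta(\eta)-\Theta(\eta+\pi/t)\big)\,d\eta$. If $\omega$ is its modulus of continuity, it follows that
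$$\|\widehat\Theta(t)\|\le\int_{\mathbb R}\min\big(\omega(\pi/t),\|\Theta(\eta)\|\big)\,d\eta.\tag{16}$$
For our $\Theta$, the right side is at most $2\min(\omega(\pi/t),1)\le2\,\omega(\pi/t)^{\beta/(\beta+1)}$, for every $\beta>0$. This proves (2) with $C_*=2$, and completes the proof of Theorem A. ∎

## 6. Two complements

Neither of these is needed above.

### The particular function $\Theta_f$ of [LM]

Theorem A asserts only that some $\Theta_f$ exists. For $f\in X_{N+1}$ with $\varrho_f=0$, the choice made in [LM] is, in our notation,
$$\Theta_f(\eta)=\frac{d^N}{d\eta^N}\Big(e^{-i\eta(\tau-s)}E\,K_{i\eta}^{\,n}\,\tilde u(i\eta)\Big),\qquad\tilde u(\lambda)=\int_0^\infty e^{-\lambda t}u(\cdot,t)\,dt,\qquad n\ge2^Np,$$
where $\tilde u(i\eta)$ means the boundary value from $\operatorname{Re}\lambda>0$. We check that, under (H4) and (H5), this choice also has the stated properties. By (15), inequality (1) holds for such $f$ whatever $\Theta_f$ is.

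Applying Proposition 3 successively with $j=1,\dots,N+1$ gives
$$\int_0^\infty\frac{t^N}{N!}\|U(t)f\|\,dt=\int_{(0,\infty)^{N+1}}\|U(r_0+\dots+r_N)f\|\,dr_0\cdots dr_N<\infty .$$
By (8), $\int_0^\infty(1+t)^N\|u(\cdot,t)\|\,dt<\infty$. So $\tilde u(i\eta)$ and its first $N$ derivatives exist, are continuous, and vanish at infinity. By (4), the operators $e^{-i\eta(\tau-s)}E$ and $K_{i\eta}$ have $N$ bounded, strongly continuous derivatives in $\eta$. Leibniz's rule then gives $\Theta_f\in C_0$.

The product $K_{i\eta}^n$ contains $N+1$ disjoint blocks $K_{i\eta}^p$. In each Leibniz term, at least one block is not differentiated. Hence $\|\Theta_f(\eta)\|\le C'_f\|K_{i\eta}^p\|$, which is integrable by (H4).

Since (2) is not homogeneous in $\Theta_f$, we normalise $\Theta_f$ by dividing it by $C'_f$. Then (16) and (H5) give
$$\|\widehat\Theta_f(t)\|\le2R\,\omega_f(\pi/t)+C(p)R^{-\beta}\qquad\text{for all }R>0 .$$
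Choosing $R=\omega_f(\pi/t)^{-1/(\beta+1)}$, or letting $R\to\infty$ if the modulus vanishes, yields (2) with $C_*=2+C(p)$.

### Maxwellian walls

Let $m$ be Lebesgue measure, and let $\kappa(x,v,v')$ be the normalised multiple of $e^{-|v|^2/2\theta(x)}$, with $\theta$ continuous and positive. Suppose that (H2) and (H3) hold; see [LMR, §§4–5] for criteria.

Here (H1) holds for every $k<d+1$. Take $k=d+\frac12$. Since $\varphi=M_0H\varphi$ and $\tau\le D/|v|$,
$$\int_Y\min\Big(1,\frac{1+s}{1+t}\Big)^k\Psi\le C\int_{\mathbb R^d}\min\Big(1,\frac{1+D/|v|}{1+t}\Big)^ke^{-c|v|^2}\,dv=O(t^{-d}).$$
Theorem B therefore gives
$$\|U(t)f-\varrho_f\Psi\|=O(t^{-d})\qquad\text{for every }f\in X_d,$$
with no logarithm and with only a $C^1$ boundary. This contains the rate $O(t^{-d+\delta})$ conjectured in [LM, §5.3].
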